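\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\centerline{\bf Hard rods in a harmonic trap}
\medskip
\centerline{\bf are neither integrable nor ergodic}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip\noindent
{\em For any number $N\ge3$ of equal hard rods in a harmonic trap and any energy above the ground state, we prove the absence of additional analytic integrals, the positivity of the topological entropy (which is infinite for $N\ge4$), and the failure of ergodicity.}

\bigskip\bigskip\noindent
We study a system of $N\ge3$ rods of unit mass and length $a>0$, moving on a line with the Hamiltonian
\[
H=\frac12\sum_{j=1}^N\,(p_j^2+x_j^2),\qquad x_{j+1}-x_j\ge a. \tag{1}
\]
Two rods which touch exchange their momenta. The quantity $Z=\sum_j(x_j+ip_j)$ varies as $Z(t)=e^{-it}Z(0)$, and the relative motion does not depend on it. We therefore consider the surfaces
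\[
\Sigma_E=\{Z=0,\ H=E\},\qquad E>E_0=a^2N(N^2-1)/24,
\]
where $E_0$ is the energy of the ground state.

Cao, Bulchandani and Moore [1] took this system as a classical counterpart of the quantum Newton's cradle, and saw no thermalization in their simulations. Bagchi et al.\ [2] found numerically vanishing Lyapunov exponents for $N=3$, and for $N\ge4$ chaotic motions whose time averages depend on the initial data. They raised the questions whether an additional conservation law exists, in particular for $N=3$, and whether the system is ergodic.

The best rigorous result known to us is due to Singh, Dhar and Moudgalya [3], who also allow unequal lengths. They exclude new integrals given by a power series at $x=p=0$, a point outside the physical phase space. This leaves open integrals which are analytic only in the physical region or exist only at one energy, as well as the questions of chaos and ergodicity.\footnote{For smooth repelling potentials in two or more dimensions, non-ergodicity at high energy was proved by Rom-Kedar and Turaev [4]. Their stable motions avoid collisions, which is impossible for the system (1).}

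Our purpose is to prove the following statements for every $N\ge3$, $a>0$ and $E>E_0$.

\begin{description}
\item[I.] Every integral of motion which is real-analytic, or meromorphic, on the collision-free part of $\Sigma_E$ is constant. Every integral of (1) which is real-analytic in the region $x_{j+1}-x_j>a$ is a function of $H$ and $|Z|$.

\item[II.] The flow on $\Sigma_E$ has a compact invariant set of positive topological entropy. For $N\ge4$ it has such sets of arbitrarily large entropy.

\item[III.] A subset of $\Sigma_E$ of positive Liouville measure is filled by invariant tori of dimension $N-1$. They can be chosen so that the ratio of the time averages of $p_1^2$ and $p_j^2$, $1<j<N$, is arbitrarily close to $(N^2-2N+2)/2$. Since the microcanonical ratio is $1$, the flow is not ergodic.\footnote{The sets in II and III are small. Nothing is claimed about the metric entropy or the limit $N\to\infty$.}
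\end{description}

We begin by removing the constraints. By scaling we take $a=2$, and we put $y_j=x_j-(2j-N-1)$. Then
\[
H-E_0=\frac12\sum_j\,(p_j^2+y_j^2)+\sum_{j<k}|y_j-y_k|. \tag{2}
\]
Instead of exchanging momenta, we may let the points $y_j$ pass through each other and identify states which differ by a permutation. Passing to this finite quotient changes neither entropy nor positivity of measure. Thus we are dealing with gravitating sheets in a trap (for three sheets without a trap see the numerical study [5]).

We write $h=E-E_0$. It will be useful to admit masses $m_i>0$:
\[
\ddot q_i=-q_i-\sum_k m_k\sgn(q_i-q_k),\qquad \sum_i m_iq_i=0. \tag{3}
\]
Call a trajectory {\em regular} if $\dot q_i\ne\dot q_k$ whenever $q_i=q_k$, $i\neq k$. The accelerations are bounded, so the order of the points after a crossing is determined by their velocities. Hence regular trajectories are unique and depend continuously on the initial data, even if several crossings are simultaneous. This defines multiple collisions of the rods by continuity. All trajectories below, including those in II, are regular.

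Let $q^-(t)$ be the analytic continuation of an arc without crossings. The subsequent motion is
\[
q_i(t)=q_i^-(t)-2\sum_{t_{ik}<t}m_k\,\epsilon_{ik}\,\bigl(1-\cos(t-t_{ik})\bigr), \tag{4}
\]
where $t_{ik}$ are the times of the subsequent crossings of the $i$-th point, and $\epsilon_{ik}=\sgn(\dot q_i-\dot q_k)$ at these times. Each term of the sum vanishes to second order at $t=t_{ik}$. So a small deviation $\hat q$ from a regular trajectory displaces $t_{ik}$ by $-(\hat q_i-\hat q_k)/(\dot q_i-\dot q_k)$, up to a quadratic error, in whatever order nearly simultaneous crossings occur. It follows that the transition maps between points without crossings are given, up to a quadratic error, by the linear equations
\[
\ddot{\hat q}=-\hat q,\qquad [\dot{\hat q}_i]=-2\sum_k m_k\,\frac{\hat q_i-\hat q_k}{|\dot q_i-\dot q_k|}. \tag{5}
\]
Here the brackets denote the jump at a crossing, and the sum is over the points met at that moment.

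The system (3) has at every positive energy the {\em breathing solution}
\[
q_i=c_i\,\rho(t),\qquad c_i=\sum_k m_k\sgn(i-k),\qquad \ddot\rho=-\rho-\sgn\rho. \tag{6}
\]
We take $\rho(0)=0$ and $\dot\rho(0)=v>0$. All points collide at the multiples of $T=2\arctan v\in(0,\pi)$, and the jump in (5) is $-(2/v)L\hat q$, where
\[
(Lf)_i=\sum_{k\ne i}m_k\,\frac{f_i-f_k}{|c_i-c_k|}.
\]
The matrix $L$ is self-adjoint for the scalar product $\langle f,g\rangle=\sum m_if_ig_i$. It annihilates ${\bf 1}=(1,\ldots,1)$, and $Lc=c$. Let $W$ be the orthogonal complement of $\bf 1$ and $c$, and let $z=(\xi,\eta)$ be the $W$-components of $\hat q$ and $\dot{\hat q}$. The collision and the following arc act on $z$ by
\[
C(\xi,\eta)=\Bigl(\xi,\ \eta-\frac2v\,L\xi\Bigr),\qquad
A=\begin{pmatrix}\cos T&\sin T\\-\sin T&\cos T\end{pmatrix}C, \tag{7}
\]
where $C$ describes the collision alone and $A$ the whole half-period.

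\medskip
We now prove I. It rests on the fact that the passage near the total collision is once, but not twice, differentiable. Take unit masses, so that $q=y$, $c_j=2j-N-1$ and $\epsilon_{jk}=\sgn(j-k)$.

Consider an arc of energy $h$ close to the incoming arc of (6). Continue it analytically to the moment when $\langle c,y\rangle=0$, call this moment $t=0$, and let $z=(\xi,\eta)$ be the $W$-components of $y$ and $\dot y$ there. These are analytic coordinates on the space of arcs, since the remaining component $(v+O(|z|^2))\,c$ of $\dot y$ is fixed by the energy. Let $z^+$ be the analogous coordinates of the outgoing arc, and put
\[
\theta_{jk}=-\frac{\xi_j-\xi_k}{v\,(c_j-c_k)},\qquad s_+=\max(s,0).
\]
The function $y_j^--y_k^-$ vanishes at a time $t^0_{jk}=\theta_{jk}+O(|z|^2)$ which is analytic in $z$. By (4), the true crossing time is
\[
t_{jk}=t^0_{jk}+\sum_{i\ne j,k}\frac{\epsilon_{ji}\,(\theta_{jk}-\theta_{ji})_+^2-\epsilon_{ki}\,(\theta_{jk}-\theta_{ki})_+^2}{v\,(c_j-c_k)}+O(|z|^3). \tag{8}
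\]
Again by (4), the position and the velocity of the continued outgoing arc at $t=0$ exceed the incoming ones by $-\sum_k\epsilon_{jk}\theta_{jk}^2$ and $2\sum_k\epsilon_{jk}t_{jk}$, up to $O(|z|^3)$. Restoring the condition $\langle c,y\rangle=0$ takes a time $O(|z|^2)$ and changes the $W$-components by $O(|z|^3)$.

For a triple $\Delta=\{i<j<k\}$, the differences of $\theta_{ij},\theta_{jk},\theta_{ik}$ are multiples of one linear form $l_\Delta=\theta_{ij}-\theta_{jk}$. This form involves exactly $\xi_i,\xi_j,\xi_k$ and vanishes on $\bf1$ and $c$. Therefore different triples give non-proportional forms on $W$. Since $(-s)_+^2=s^2-s_+^2$, we obtain
\[
z^+=Cz+C_2(z)+\sum_\Delta\,(l_\Delta)_+^2\,(0,e_\Delta)+O(|z|^3), \tag{9}
\]
where $C_2$ is a homogeneous quadratic polynomial map and $e_\Delta\in W$.

For $\Delta=\{j-1,j,j+1\}$, the number $\theta_{j-1,j+1}$ is the mean of the other two. The coefficients of $(l_\Delta)_+^2$ in $t_{j-1,j}$, $t_{j,j+1}$ and $t_{j-1,j+1}$ are then, by (8), equal to $-3/(8v)$, $3/(8v)$ and $0$. So in the standard basis
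\[
e_\Delta=\frac{3}{4v}\,(e_{j-1}-2e_j+e_{j+1}),
\]
and these $N-2$ vectors span $W$.

Suppose that an integral is meromorphic near the arc of (6) and is not constant. On the incoming and outgoing arcs it gives meromorphic germs with $\Phi^-(z)=\Phi^+(z^+)$. Expand them along generic rays into homogeneous rational terms, $\Phi^\pm=\Phi^\pm_d+\Phi^\pm_{d+1}+\cdots$ (the use of the lowest term is as in Ziglin [6]). After subtracting a constant we may assume that $\Phi_d^+$ is not constant. By (9), the terms of degree $d$ give $\Phi^-_d=\Phi_d^+\circ C$. The terms of degree $d+1$ show that
\[
\sum_\Delta\,(l_\Delta)_+^2\;\bigl(e_\Delta\cdot\partial_\eta\Phi_d^+\bigr)(Cz)
\]
is a rational function. Its rational expressions in two chambers adjacent along $l_\Delta=0$ differ by $l_\Delta^2\,(e_\Delta\cdot\partial_\eta\Phi_d^+)(Cz)$. This difference must vanish identically, and so $\Phi_d^+$ and $\Phi_d^-$ depend on $\xi$ only.

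Apply this at both ends of one arc. The lowest term of the integral is a function of $\xi$ alone, and also of $\xi\cos T+\eta\sin T$ alone. Since $\sin T\ne0$, it is constant, which is a contradiction. The collision-free part of $\Sigma_E$ is connected, so the first assertion of I follows.

For the second assertion, fix $|Z|$ and expand the integral in a Fourier series in $\arg Z$. The coefficient $\Phi_{(k)}$ is analytic in the relative variables and is multiplied by $e^{ikt}$ along their motion. Thus $|\Phi_{(k)}|^2$ is constant on each $\Sigma_E$. If this constant is not zero, the solution (6) gives $e^{2ikT}=1$. For $k\ne0$ this holds at finitely many energies only, so $\Phi_{(k)}=0$ by continuity. This proves I.

\medskip
We pass to II. We shall find a hyperbolic periodic motion in which two points are glued together, and then let them oscillate with a small amplitude.

The first step is to show that {\em the matrix $A$ is hyperbolic for all masses}.\footnote{The argument is similar to Conley's for collinear central configurations, see [7].} Let $Lf=\lambda f$ with $0\ne f\in W$. Put $d_{ik}=(f_k-f_i)/(c_k-c_i)$ and $d_i=d_{i,i+1}$. Subtracting consecutive rows of the eigenvalue equation and using $c_{i+1}-c_i=m_i+m_{i+1}$, we get
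\[
(\lambda-1)\,d_i=\sum_{k<i}m_k\,\frac{d_i-d_{ki}}{c_{i+1}-c_k}+\sum_{k>i+1}m_k\,\frac{d_i-d_{i+1,k}}{c_k-c_i}.
\]
For $i<k$ the number $d_{ik}$ is a mean of $d_i,\ldots,d_{k-1}$ with positive weights, and the $d_i$ are not all equal. So the right side is positive where $d_i$ is largest and negative where it is smallest. Subtraction gives $\lambda>1$. The corresponding block of $A$ has determinant $1$ and trace
\[
2\cos T-\frac{2\lambda}{v}\sin T=-2-2(\lambda-1)(1+\cos T)<-2,
\]
as required.

Next we choose a periodic solution $\gamma$ of (3), of energy $h$, for the $N-1$ masses $2,1,\ldots,1$. Let $s=q_2-q_1$ satisfy $\ddot s=-s-3\sgn s$, with $s(0)=0$ and $\dot s(0)=\sigma>0$. This oscillation has energy $\sigma^2/3$ and half-period $\theta=2\arctan(\sigma/3)$. For $N=3$ it is the whole of $\gamma$, and $\sigma^2=3h$.

For $N\ge4$ let $\bar q=((2q_1+q_2)/3,\,q_3,\ldots,q_{N-1})$ be the breathing solution for the masses $3,1,\ldots,1$. We choose $v$ and $\sigma$ so that the total energy is $h$ and
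\[
\theta=T/M,
\]
where $M$ is a large odd integer. As $M\to\infty$, $v$ has a positive limit and $\sigma\to0$. The points $q_k$, $k\ge3$, then meet the first two only at the total collisions. So $\gamma$ is an exact regular solution, and $\gamma(t+T)=-\gamma(t)$.

We claim that $\gamma$ is hyperbolic for large $M$. Take a deviation which preserves the energy, and shift the time so that $\langle c,\hat{\bar q}\rangle=0$ at $t=0$. Describe it just before this moment by the $W$-components $z$ of the deviation of $\bar q$ and by two numbers $\vartheta,J$. Here $\hat s=\sigma\vartheta$, and $J$ is the relative change of the energy of $s$. By (5), the total collision produces, besides the jump due to the crossing of $q_1$ and $q_2$, the jumps
\[
[\dot{\hat s}]=-\kappa\hat s+O\bigl(\sigma|\hat s|+\sigma|z|\bigr),\qquad
[\dot{\hat{\bar q}}]=-\frac2v\,L\hat{\bar q}+O\bigl(\sigma|\hat s|+\sigma|z|\bigr),
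\]
where $\kappa=(2/v)\sum_{k>1}(c_k-c_1)^{-1}$. The first jump changes the energy of $s$ by $\frac23\sigma[\dot{\hat s}]$, which gives a new value $J'$. Each of the next $M$ half-periods of $s$ is changed by $(\frac12+o(1))\,\theta J'$, and the half-period of $\bar q$ by $O(\sigma^2J')$. After the time $T$ and the reflection $q\to-q$ we thus have
\begin{gather*}
J'=J-2\kappa\vartheta+O(\sigma|\vartheta|+|z|),\qquad
\vartheta'=\vartheta-(T/2+o(1))\,J',\\
z'=-Az+O(\sigma|\vartheta|+\sigma|z|).
\end{gather*}
These linear maps are bounded as $M\to\infty$, and each of their limits is block triangular. One diagonal block is $-A$. The other has determinant $1$ and trace $2+\kappa T>2$. This proves the claim.

On $\gamma$ the double point $q_1$ meets other points exactly at the times $k\theta$. Put
\[
\Lambda_k=\sum_i|\dot q_i-\dot q_1|^{-1},\qquad K_k=2\theta\Lambda_k, \tag{10}
\]
where the sum is over the points met at the time $k\theta$. For $N=3$ all $K_k$ are equal to $K=2\theta/\sigma$. For $N\ge4$ they tend to $K=4/3$ as $M\to\infty$, uniformly in $k$.

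Now fix $\gamma$ and return to $N$ unit masses, with
\[
u=y_2-y_1,\qquad q=\bigl((y_1+y_2)/2,\,y_3,\ldots,y_N\bigr).
\]
We have
\[
\ddot u=-u-2\sgn u-f,\qquad f=\sum_{j\ge3}\bigl(\sgn(y_2-y_j)-\sgn(y_1-y_j)\bigr).
\]
While no point lies between $y_1$ and $y_2$, the vector $q$ satisfies (3) with energy $h-w^2/4$, and $w^2=\dot u^2+u^2+4|u|$ is constant. The half-period of $u$ is then $2\arctan(w/2)=w+O(w^3)$. Let $\psi\in\mathbb R/\mathbb Z$ be the phase of this oscillation, counted in half-periods from a zero of $u$. The pair $(\psi,w)$ determines $(u,\dot u)$ up to the exchange of $y_1$ and $y_2$, and
\[
u\dot u=w^3\,b(\psi)+O(w^5),\qquad b(\psi)=\psi(1-\psi)(1-2\psi)\quad(0\le\psi\le1). \tag{11}
\]
The periodic function $b$ is odd and of class $C^1$, with $b'\le1$ and $b'(0)=1$.

In the space of $(q,\dot q)$ take sections transversal to $\gamma$ at the times $(k-\frac12)\theta$, periodically in $k$. As coordinates on them use the energy of (3) and a vector $z\in\mathbb R^{2N-6}$ which vanishes on $\gamma$. Let $A_k$ be the linearized transition maps at fixed energy. For a large integer $\nu$ put
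\[
\delta=\theta/\nu,\qquad \theta/w=\nu+I,\qquad \varphi=\psi+\theta/(2w),\qquad z=\delta^{3/2}\zeta .
\]
We assert that for $|I_k|\le2$ and $|\zeta_k|\le1$ the transition to the next section is
\[
\begin{aligned}
I_{k+1}&=I_k+K_k\,b(\varphi_k)+O(\delta^{1/2}),\\
\varphi_{k+1}&=\varphi_k+I_{k+1}+O(\delta^{1/2})\pmod 1,\\
\zeta_{k+1}&=A_k\zeta_k+O(\delta^{1/2}),
\end{aligned} \tag{12}
\]
with continuous remainders.\footnote{A limiting map of this kind was used for Fermi--Ulam models by de Simoi and Dolgopyat [8].}

Indeed, $u=O(\delta^2)$ and $\dot u=O(\delta)$, while $q$ deviates from $\gamma$ by $O(\delta^{3/2})$. The mutual crossings of $y_1$ and $y_2$ cancel in $q$. Their crossings with another point occur within $O(\delta^2)$ of the crossing of $q_1$ with it. So (4) gives $z_{k+1}=A_kz_k+O(\delta^2)$, which is the last line of (12).

The function $f$ is supported within $O(\delta^{3/2})$ of the time $k\theta$. During this interval $\dot u$ varies by $O(\delta^{3/2})$ and $u$ by $O(\delta^{5/2})$, so that $\psi=\varphi_k+O(\delta^{1/2})$ throughout. Each point met by the pair goes from $y_1$ to $y_2$, or conversely, in the time $|u|/|\dot q_i-\dot q_1|+O(\delta^{5/2})$. Hence
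\[
\int f\,dt=2\Lambda_k u+O(\delta^{5/2}),\qquad \int|f|\,dt=O(\delta^2).
\]
Since $dw^2/dt=-2f\dot u$, the change of $w^2$ is $-4\Lambda_ku\dot u+O(\delta^{7/2})$. Together with (11) this gives the first line of (12). The second line follows from the value of the half-period of $u$.

The first two lines of (12) are a perturbation of the equation $D\varphi=0$, where
\[
(D\varphi)_k=\varphi_{k+1}-2\varphi_k+\varphi_{k-1}-K\,b(\varphi_k).
\]
We shall use strict sub- and supersolutions, as in the theory of pinned lattice fronts [9]. We need the following fact.

{\em For every $K>0$ there are numbers $\varepsilon,\mu\in(0,\frac1{10})$ and a sequence $X^-_k\in(-\frac14,1)$ such that $DX^-\ge\varepsilon$, $X^-_k=-\mu$ for $k\ll0$, and $X^-_k=1-\mu$ for $k\gg0$.}

To prove it, replace $b$ for the moment by the cubic polynomial in (11). The recurrence becomes a polynomial automorphism of $\mathbb C^2$ with saddles $(0,0)$ and $(1,1)$. Their multipliers are $\lambda^{\pm1}$, where $\lambda>1$ and $\lambda+\lambda^{-1}=2+K$. The unstable curve of the first saddle and the stable curve of the second have Poincar\'e's parametrizations
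\[
{\cal U}(z)=\bigl(g(z/\lambda),\,g(z)\bigr),\qquad {\cal S}(z)=\bigl(1-g(\lambda z),\,1-g(z)\bigr).
\]
These are injective immersions of $\mathbb C$, and $g(z)=z+O(z^2)$ is a real entire function.

The two curves have no common arc. This is a form of Ushiki's theorem [10], and we include a proof. Suppose that the set $\Omega$ of points near which ${\cal U}={\cal S}\circ\Psi$, with $\Psi$ holomorphic, is not empty. The function $\Psi$ is single-valued and injective on $\Omega$. It tends to infinity at $\partial\Omega$, because two smooth analytic curves whose intersections accumulate at a common point coincide near it. By Rad\'o's theorem, a continuous function which is holomorphic off its zero set is holomorphic. Applying this to $1/\Psi$, we see that $\Psi$, extended by $\infty$ outside $\Omega$, is meromorphic on $\mathbb C$. Being injective off its poles, it is fractional linear. Since $0\notin\Omega$, its pole is at $0$. Then $\cal U$ is bounded, contrary to Liouville's theorem.

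For small $z>0$ the sequence $g(\lambda^kz)$ has positive nondecreasing increments as long as it stays in $(0,\frac12]$. So there is $z_0>0$ such that $0<g\le\frac12$ on $(0,z_0]$ and $g-\frac12$ changes sign at $z_0$. For $z$ near $z_0$ define $z'$ near $z_0$ by $g(z)+g(z')=1$, and put
\[
X_k=g(\lambda^kz)\quad(k\le0),\qquad X_k=1-g(\lambda^{-k}z')\quad(k\ge0).
\]
This sequence lies in $(0,1)$, and $(DX)_k=0$ for $k\ne0$. Moreover, $(DX)_0=0$ only if ${\cal U}(z)={\cal S}(z')$. We can therefore choose $z$ with $(DX)_0\ne0$ and $g'(z)g'(z')\ne0$. Exchanging $z$ and $z'$ reverses the sign of $(DX)_0$, so we may assume that it is positive.

Let $D'$ be the linearization of $D$ at $X$. There is a sequence $\chi$ with $\chi_k\to-1$ as $|k|\to\infty$ and $(D'\chi)_k\ge K/2$ for $k\ne0$. To get it, put $\chi_k=-1$ far out on each half-line and continue to $k=0$ by the recurrence $(D'\chi)_k=K/2$. Then match the two values of $\chi_0$ by adding on the left a multiple of the decaying solution $\lambda^kg'(\lambda^kz)$ of the linearized equation.

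For small $\mu$ the sequence $X+\mu\chi$ lies in $(-\frac14,1)$ and satisfies $D(X+\mu\chi)\ge K\mu/4$ at all $k$. Replacing its sufficiently remote terms by their limits, we obtain $X^-$ with $\varepsilon=K\mu/8$. The fact is proved.

Put $X^+_k=1-X^-_{-k-k_0}$. Then $DX^+\le-\varepsilon$, and $X^-<X^+$ if $k_0$ is large. Choose a block of $\ell$ consecutive indices which contains both transitions well inside. The number $\ell$ depends only on $K$.

Given any two-sided sequence of integers $n_j$ with $n_{j+1}-n_j\in\{0,1\}$, define sequences $\varphi^\pm$ block by block. On the $j$-th block put $\varphi^\pm=n_j\pm\mu$ if $n_{j+1}=n_j$, and $\varphi^\pm=n_j+X^\pm$ otherwise. Then
\[
\varphi^-<\varphi^+,\qquad D\varphi^-\ge\varepsilon,\qquad D\varphi^+\le-\varepsilon. \tag{13}
\]

Denote the three remainders in (12) by $r_k,r_k',r_k''$, and include $(K_k-K)\,b(\varphi_k)$ in $r_k$. Taking first $M$ (if $N\ge4$) and then $\nu$ large, we have $|r_k|,|r'_k|\le\varepsilon/3$. Since $\gamma$ is hyperbolic, the equation $\zeta_{k+1}=A_k\zeta_k+r''_k$ with a given bounded $r''$ has a unique bounded solution ${\cal G}r''$. The kernel of $\cal G$ decays exponentially, and $|{\cal G}r''|\le1$ for large $\nu$.

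On the set of sequences with $\varphi^-\le\varphi\le\varphi^+$, $|I_k|\le2$ and $|\zeta_k|\le1$ consider the map
\[
\varphi_k\mapsto\varphi_k+\frac{(D\varphi)_k-r_k-r'_k+r'_{k-1}}{2+K},\qquad
I_k\mapsto\varphi_k-\varphi_{k-1}-r'_{k-1},\qquad \zeta\mapsto{\cal G}r''.
\]
The operation $\varphi\mapsto\varphi+D\varphi/(2+K)$ preserves order, because $b'\le1$. Also $|\varphi_k-\varphi_{k-1}|\le3/2$. By (13) the map therefore takes the set into itself. In the product topology the set is compact and convex, and the map is continuous. The Schauder--Tychonoff theorem gives a fixed point, which is a solution of (12), that is, a trajectory.

If two of these trajectories have $(\varphi_k\bmod1,\,I_k)$ within $\frac1{10}$ of each other on an interval of $k$, then the integer nearest to the difference of their lifts $\varphi_k$ is constant there. So their increments $n_{j+1}-n_j$ agree on the blocks of this interval. Hence $n$ blocks carry $2^n$ uniformly separated trajectories. One step takes a time less than $2\theta$. The compact set of trajectories which always satisfy $|I_k|\le2$ and $|\zeta_k|\le1$ thus has entropy at least
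\[
\frac{\log2}{2\,\ell\,\theta}>0 .
\]
For $N\ge4$ we have $\theta=T/M$, while $\ell$ does not depend on $M$. This proves II.

\medskip
It remains to prove III. The stable motions will be those of Newton's cradle: the end rods swing out in turn, while the others stay close together. We take unit masses and replace $y_j^2$ in (2) by $\omega^2y_j^2$.

Call a regular periodic trajectory of $n$ points {\em simple} if no three of them ever coincide. Near each crossing the system then splits into independent single points and pairs. So the Poincar\'e map is symplectic and analytic, also in the energy and in $\omega^2$. Call a simple trajectory {\em stable of order} $R\ge4$ if this map has the Birkhoff normal form
\[
z_j\mapsto z_j\exp i\Bigl(\alpha_j+\sum_k\beta_{jk}|z_k|^2\Bigr)+O(|z|^4),\qquad z\in\mathbb C^{n-2}, \tag{14}
\]
with real $\alpha$ and $\beta$, $\det\beta\ne0$, and $k\cdot\alpha\notin2\pi\mathbb Z$ for integer vectors with $0<\sum|k_j|\le R$. These conditions persist under $C^3$-small changes of the map and of the symplectic form it preserves. By the KAM theorem [11], invariant tori of such a map fill a set of positive measure in every neighbourhood of the fixed point.

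We prove the following by induction on $n\ge2$.

{\em For $n$ points with $\omega=0$ and energy $1$, and for any $R\ge4$ and $\varepsilon>0$, there is a trajectory $\Gamma$, stable of order $R$, through a state $(Y^0,P^0)$ with distinct coordinates, $Y^0\cdot P^0=0$ and $|P^0|<\varepsilon$.}

For $n=2$ take a turning point of the only trajectory. Given the assertion for $n$, we construct a stable trajectory of $N=n+1$ points at any energy $h>0$, both for $\omega=0$ and for $\omega=1$. The first case will continue the induction, and the second will give III.

Let $\bar y$ be the centre of the first $n$ points, and put
\[
U=y_N-\bar y,\qquad y_j-\bar y=\delta^2Y_j,\qquad \dot y_j-\dot{\bar y}=\delta P_j\quad(j\le n).
\]
While $y_N$ is outside the cluster, $\ddot U=-\omega^2U-N\sgn U$. The pair $(Y,P)$, as a function of $t/\delta$, then obeys the equations for $n$ points with the frequency $\omega\delta$. If $e$ is its energy, then
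\[
h=\delta^2e+\frac nN\Bigl(\frac12\dot U^2+\frac12\omega^2U^2+N|U|\Bigr).
\]
At $\delta=0$ the speed of $U$ at its zeros is $V=\sqrt{2Nh/n}$. Its half-period is $T=2V/N$ for $\omega=0$, and $T=2\arctan(V/N)$ for $\omega=1$.

Let $\tau$ be the period of $\Gamma$, and put $\delta=T/(m\tau)$ with a large even integer $m$. Fix $r$ greater than all $|Y_j|$ on $\Gamma$. A half-period of $U$ consists of a {\em passage}, during which $|U|\le r\delta^2$, and a {\em flight} of duration $T+O(\delta^2)$. On the sections $|U|=r\delta^2$ the variables $(Y,P)$ are canonical up to a constant factor.

Near $(Y^0,P^0)$ we use coordinates $(s,e,z)$ for the cluster, depending analytically on $\omega^2\delta^2$. Here $s$ is the time from a section through this state, and $z$ are the coordinates (14) at energy $e$, extended as constants along the flow. Since there are no low resonances, we can move the section so that the return time has no terms of degree one or two in $z$ other than multiples of the $|z_k|^2$. Without the trap the equations are invariant under $Y\to\lambda^2Y$, $t\to\lambda t$. In that case the $\alpha_j$ do not depend on $e$, and the period is $\tau\sqrt e$.

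Put $e=1+\delta J$ and $z=\sqrt\delta\,\zeta$. The motion of the cluster during its own time $\tau$ preserves $J$ and has the form
\[
\begin{aligned}
s&\mapsto s-\delta\Bigl(\frac\tau2J+\sum_kl_k|\zeta_k|^2\Bigr)+O(\delta^{3/2}),\\
\zeta_j&\mapsto\zeta_j\exp i\Bigl(\alpha_j+\delta\sum_k\beta_{jk}|\zeta_k|^2\Bigr)+O(\delta^{3/2}),
\end{aligned} \tag{15}
\]
with constants $l_k$. These estimates hold in a fixed complex neighbourhood of the origin, and hence with all derivatives.

In the frame which rotates by $\alpha$ at each step, (15) is an Euler scheme with step $\delta$ and local error $O(\delta^{3/2})$. The flight consists of $m$ steps and a shift of $s$ by $O(\delta)$. Let $m\to\infty$ through even values such that $m\alpha\to m_0\alpha$ modulo $2\pi$. This is possible for any even $m_0$, which we choose below. The flight map then converges, with all derivatives, to
\[
s\mapsto s-\frac T2J-\frac T\tau\sum_kl_k|\zeta_k|^2,\qquad
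\zeta_j\mapsto\zeta_j\exp i\Bigl(m_0\alpha_j+\frac T\tau\sum_k\beta_{jk}|\zeta_k|^2\Bigr). \tag{16}
\]
The symplectic form is the sum of $ds\wedge de$, the standard form in $z$, and terms in $de\wedge dz_j$ and $de\wedge d\bar z_j$. Divided by $\delta$, it tends to $ds\wedge dJ$ plus the standard form in $\zeta$. The map (16) preserves this limit, and so all $l_k$ vanish.

For the passage use the time $t/\delta^2$. In this time $Y$ and $P$ have velocities $O(\delta)$, while $U/\delta^2$ crosses the distinct levels $Y_j$ transversally, with speed $V+O(\delta^2)$. So the passage map is analytic in $(Y,P,\delta)$ near $(Y^0,P^0,0)$. The last point exerts on $y_j$ the force $\sgn(U/\delta^2-Y_j)$. At $\delta=0$ the integral of this force over the passage, in either direction, is $-2Y_j/V$, and these integrals sum to zero. Thus, apart from a shift by $O(\delta)$ along the flow of the cluster, the passage map is
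\[
(Y,P)\mapsto(Y,\ P-2\delta Y/V)+O(\delta^2).
\]
In the variables $(s,J,\zeta)$ it converges, with all derivatives, to the map which fixes $s$ and $\zeta$ and replaces $J$ by $J-2Q(s)/V$. Here $Q(s)=Y(s)\cdot P(s)$ along $\Gamma$.

Near $s=0$ the force on $\Gamma$ is a constant vector $F$, with $|F|^2=n(n^2-1)/3$. By homogeneity $-Y^0\cdot F$ is the potential energy $1-\frac12|P^0|^2$. Therefore
\[
Q(s)=\Bigl(\frac32|P^0|^2-1\Bigr)s+\frac32\,(P^0\cdot F)\,s^2+\frac12|F|^2s^3 .
\]

We conclude that each of the two half-period maps converges to the same direct product $G$. One factor is the map of $\zeta$ in (16), whose twist matrix is nondegenerate. The other is a plane map equivalent to the recurrence
\[
s_{k+1}-2s_k+s_{k-1}=\frac TV\,Q(s_k). \tag{17}
\]
For $P^0=0$ the origin of (17) is elliptic, with an angle $\alpha_0$ given by $2\cos\alpha_0=2-T/V$. At a small amplitude $s_*$ the cubic term changes $2\cos\alpha_0$ by $3T|F|^2s_*^2/(8V)$ to leading order, so the twist is not zero. Both properties persist for $|P^0|<\varepsilon$ if $\varepsilon$ is small.

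Let us exclude the resonances of $G^2$, whose angles are $2\alpha_0$ and $2m_0\alpha_j$, up to a given order $R'$. For $\omega=0$ the order $R'$ is arbitrary, and for $\omega=1$ we need only $R'=4$. First consider $\alpha_0$ alone, at $P^0=0$.

If $\omega=0$, then $2\cos\alpha_0=2-2/N$ is not an algebraic integer, so $\alpha_0/\pi$ is irrational. If $\omega=1$ and $N\ge4$, then $T/V<1/2$, so $0<2\alpha_0<\pi/2$. In both cases $2\alpha_0$ has no resonance of order at most $R'$, and this remains true for small $\varepsilon$. If $\omega=1$ and $N=3$, the reflection $U\to-U$ with $Y$ fixed is a symmetry: it is $y\to-y$ followed by the exchange of $y_1$ and $y_2$. In this case we work with the half-period map itself, for which $0<\alpha_0<\pi/3$ and there is no $\zeta$.

The remaining resonances have the form $2k_0\alpha_0+2m_0\,k\cdot\alpha\in2\pi\mathbb Z$ with $k\ne0$. Their number $S$ depends only on $R'$ and $n$. Take $\Gamma$ stable of order $R\ge4SR'$. Then each of these relations holds for at most one of the values $m_0=2,4,\ldots,2S+2$, and one of these values avoids them all.

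For large $m$ in the chosen sequence, the full return map therefore has a fixed point, tending to the origin, which satisfies the conditions (14) with the order $R'$. Its trajectory is simple. Indeed, during a flight the cluster follows $\Gamma$ and is not met by $y_N$, and during a passage the $Y_j$ are distinct.

Let $\omega=0$ and $h=1$. The quantity $y\cdot\dot y=(n/N)\,U\dot U+O(\delta^3)$ vanishes within a time $O(\delta^3)$ of the maximum of $U$. At that moment $|\dot y|=O(\delta)$. The cluster has moved for its own time $m\tau/2+O(\delta)$ since the passage. As $m$ is even, it is close to $(Y^0,P^0)$, so all coordinates are distinct. This completes the induction.

Finally, let $\omega=1$. The KAM theorem gives invariant tori of positive total measure arbitrarily near the trajectory just constructed. During each flight one of the end rods has the velocity $n\dot U/N$, and all other rods have the velocity $-\dot U/N+O(\delta)$. The two end rods take this role in turn, and the passages occupy a fraction $O(\delta^2)$ of the time. The ratio of the time averages of $p_1^2$ and $p_j^2$, $1<j<N$, therefore tends to
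\[
\frac{n^2+1}{2}=\frac{N^2-2N+2}{2}
\]
as $\delta\to0$. The microcanonical averages are equal, since the Liouville measure on $\Sigma_E$ is invariant under permutations of the momenta. This proves III.

\end{document}
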